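\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\wcP}{\widehat{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ent}{{\mathsf H}}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{Permutation-Invariant Partitions and the Classification\\ of MacWilliams Identities over Prime Fields}
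\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract:}
We determine all weights over a prime field that satisfy MacWilliams identities in every length.
Here a weight is an arbitrary function of the multiset of nonzero entries of a word; it need not be additive or numerical.
Exactly three families occur. Their level sets are the orbits of the general linear group, of an orthogonal group, or of a monomial group, the last two extended by scalars.
The main step concerns a single large length and odd~$p$: a permutation-invariant Fourier-reflexive partition of~$\F_p^n$ either confines the block of $(1,-1,0,\ldots,0)$ to nearly constant words or is governed by $\sum x_i$ and $\sum x_i^2$.
This also yields the subschemes of all long ternary Hamming schemes.
Over an arbitrary finite abelian group, we classify the weights that satisfy MacWilliams identities and determine the Hamming weight.

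\section{Introduction}

A MacWilliams identity computes the distribution of some weight on the dual of a code from the distribution of a weight on the code itself.
The classical instances concern the Hamming weight, the complete weight and the symmetrized Lee weight~\cite{MS77}.
Each of them is valid in all lengths, and each is insensitive to the order of the coordinates and to appended zeros.

The mechanism behind these identities is well understood through the work of Delsarte~\cite{Del73}, Zinoviev and Ericson~\cite{ZiEr09}, and Gluesing-Luerssen~\cite{GL}.
In the language of~\cite{GL}, the level sets of the weight form a Fourier-reflexive partition.
It is also shown there that symmetrizing a reflexive partition of the alphabet produces such a partition in every length.
This leaves the converse question: which other MacWilliams identities are there?

Much of the later work is devoted to ruling out candidates.
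Abdelghany and Wood~\cite{AW20} do so for the Lee weight on~$\Z_m$, $m\geq5$, and Wood~\cite{Wo24,Wo26} for large classes of weights on chain rings, matrix rings and fields.
Bariffi, Cavicchioni and Weger~\cite{BCW} find the coarsest reflexive symmetrized partitions for the Lee, homogeneous and subfield metrics.
All these weights are sums over the coordinates.
Without additivity the problem is of a different size, because one has to consider arbitrary partitions of the set of all composition vectors.
The closest results we know are those of Muzychuk~\cite{Mu92,Mu94}, who determines the subschemes of the Hamming schemes $H(n,q)$ for $q\geq4$ and $q=2$.
They cover weights that are functions of the Hamming weight.

In this paper we answer the question for prime fields (Theorem~\ref{T-Main}).
We only assume that the weights on the code and on its dual ignore the order of the coordinates and appended zeros.
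Every such MacWilliams identity turns out to come from a group of matrices, and there are three families of groups.

Section~\ref{S-Prep} contains the definitions and the statement.
In Section~\ref{S-Ham} we treat, over any finite abelian group, the weights that determine the Hamming weight.
Up to a finite group of symmetries they are the symmetrized partitions of~\cite{GL}.
Section~\ref{S-Long} is the core of the paper.
It deals with a single partition of large length and explains why quadratic forms are the only other source of identities.
The argument passes through vectors that have constant modulus together with their Fourier transform, and through planar functions.
In Section~\ref{S-Class} we complete the classification and draw consequences for the Lee weight and the ternary Hamming scheme.

\section{Symmetric Weights and Duality}\label{S-Prep}

Let~$G$ be a nontrivial finite abelian group with character group~$\hat G$.
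We use the unitary Fourier transform $\hat f(\chi)=|G|^{-1/2}\sum_{x\in G}\chi(x)f(x)$, the inner product $\inner{f,g}=\sum_xf(x)\overline{g(x)}$ and its norm~$\|\cdot\|$.
The indicator functions of a set~$B$ and of a point~$a$ are $1_B$ and~$\delta_a$.
For a prime~$p$ we put $\omega=e^{2\pi i/p}$ and identify $\chi\in\F_p^n$ with the character $x\mapsto\omega^{\chi\cdot x}$.

For a partition~$\cP$ of~$G$ let $\cL(\cP)$ be the space of functions $G\to\C$ that are constant on its blocks.
Two characters lie in the same block of the \emph{dual partition}~$\wcP$ if $\widehat{1_B}$ takes the same value on them for every block~$B$, and~$\cP$ is \emph{reflexive} if it is the dual of~$\wcP$.
By \cite[Thm.~3.1]{GL} and its proof, $\cP$ is reflexive with dual~$\cQ$ if and only if the Fourier transform maps $\cL(\cP)$ onto $\cL(\cQ)$.
We then call~$\cP$ and~$\cQ$ \emph{mutually dual}.
In this case the $\cP$-enumerator of an additive code and the $\cQ$-enumerator of its dual obey an invertible MacWilliams identity \cite[Thm.~2.4]{GL}.

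The following standard facts will be used without further comment.

\begin{rem}\label{R-Basic}
\begin{enumerate}
\item If~$\cP$ is reflexive, then $\{0\}$ is a block, and $\cL(\cP)$ is closed under pointwise products, convolution and $f(x)\mapsto f(-x)$.
\item If $\cL(\cP)$ contains~$\delta_0$ and is closed under convolution, then~$\cP$ is reflexive.
Indeed, the transform of $\cL(\cP)$ is then a unital algebra of functions, hence of the form $\cL(\cQ)$.
\item Every nonzero scalar~$c$ permutes the blocks of a reflexive partition of~$\F_p^n$ (Schur's multiplier theorem).
To see this, apply the Galois automorphism $\omega\mapsto\omega^c$ to the character sums over the dual blocks.
\end{enumerate}
\end{rem}

\begin{defi}\label{D-Weight}
A \emph{symmetric weight} on~$G$ is a map~$w$ from $\bigcup_{n\geq1}G^n$ to an arbitrary set such that $w(x)$ depends only on the multiset of nonzero entries of~$x$.
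Its level sets in~$G^n$ form a partition $\cP_n(w)$.
Two symmetric weights are \emph{equivalent} if they induce the same partitions.
We say that~$w$ \emph{admits MacWilliams identities} if there is a symmetric weight~$w'$ on~$\hat G$ such that $\cP_n(w)$ and $\cP_n(w')$ are mutually dual for all~$n$.
\end{defi}

\begin{exa}\label{E-Three}
Let $G=\F_p$, and let $H\leq K\leq\F_p^*$ be subgroups.
\begin{enumerate}
\item The \emph{trivial weight} only records whether a word is zero. Its level sets are the orbits of $\mathrm{GL}_n(\F_p)$.
\item Let~$p$ be odd. The \emph{quadratic weight} of a nonzero word~$x$ is the set $\{k^2\sum_ix_i^2\mid k\in K\}$, and the zero word has a value of its own.
By Witt's theorem the level sets are the orbits of $K\cdot\mathrm{O}_n(\F_p)$, where $\mathrm{O}_n(\F_p)$ is the orthogonal group of $\sum x_i^2$.
\item The \emph{monomial weight} of~$x$ is the multiset of the cosets~$x_iH$ with $x_i\neq0$, taken up to simultaneous multiplication by an element of~$K$.
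The level sets are the orbits of $K\cdot(H\wr S_n)$.
For $H=K=\F_p^*$, $\{\pm1\}$ and $\{1\}$ we obtain the Hamming, the symmetrized Lee and the complete weight.
\end{enumerate}
All these groups are closed under transposition, so the Fourier transform preserves their invariant functions.
Hence each of the weights admits MacWilliams identities, with $w'=w$.
\end{exa}

Our main result says that this list is complete. The proof occupies the remaining sections.

\begin{theo}\label{T-Main}
Let~$p$ be a prime. A symmetric weight on~$\F_p$ admits MacWilliams identities if and only if it is equivalent to the trivial weight, a quadratic weight, or a monomial weight.
\end{theo}

\section{Weights that Determine the Hamming Weight}\label{S-Ham}

In this section~$G$ is arbitrary.
Let $\cP=\{0\}\mid P_1\mid\ldots\mid P_m$ be a reflexive partition of~$G$.
A permutation of $\{1,\ldots,m\}$ acts linearly on $\cL(\cP)$ by permuting the functions~$1_{P_j}$ and fixing~$\delta_0$.
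It is an \emph{algebraic automorphism} of~$\cP$ if this action preserves convolution.
For a group~$\Gamma$ of algebraic automorphisms let $w_{\cP,\Gamma}(x)$ be the $\Gamma$-orbit of $(s_1,\ldots,s_m)$, where $s_j=|\{i\mid x_i\in P_j\}|$.
For trivial~$\Gamma$ this is the symmetrized partition of \cite[Sec.~4]{GL}; the passage to $\Gamma$-orbits is known as an algebraic fusion in the theory of association schemes.

\begin{exa}
Partition $\F_q^2\setminus\{0\}$ into its $q+1$ punctured lines.
Every permutation of the lines is an algebraic automorphism, so~$\Gamma$ may be any subgroup of~$S_{q+1}$.
For a prime $q\geq5$ this shows that~$\Gamma$ need not be induced by automorphisms of~$G$.
\end{exa}

The next theorem is a converse to the symmetrization theorem \cite[Thm.~4.4]{GL}.
The use of an orthogonal projection as a Reynolds operator in Step~3 is borrowed from the theory of Laplacian algebras~\cite{MR20}.

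\begin{theo}\label{T-Ham}
Let~$w$ be a symmetric weight on~$G$ such that words of equal weight have equal Hamming weight. The following are equivalent.
\begin{enumerate}
\item $w$ admits MacWilliams identities.
\item $\cP_n(w)$ is reflexive for all~$n$.
\item $w$ is equivalent to $w_{\cP,\Gamma}$ for some reflexive partition~$\cP$ of~$G$ and some group~$\Gamma$ of algebraic automorphisms.
\end{enumerate}
\end{theo}

\begin{proof}
Assume~(c). Then $\cL(\cP_n(w))$ consists of the tensors in $\cL(\cP)^{\otimes n}$ that are invariant under~$S_n$ and the diagonal action of~$\Gamma$.
Via the Fourier transform, $\Gamma$ acts on $\cL(\wcP)$ and preserves pointwise products.
Hence it permutes the blocks of~$\wcP$.
It fixes the block of the principal character because it fixes the constant functions on~$G$.
So the $\Gamma$-orbit of the composition with respect to~$\wcP$ is a weight~$w'$ as required in~(a).
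Clearly (a) implies~(b). We now assume~(b) and prove~(c).

\emph{Step 1: an algebra of polynomials.}
Put $A=G\setminus\{0\}$, and let~$\cU_k$ be the space of real functions on~$A^k$ that are constant on the level sets of~$w$; let $\cU_0=\R$.
Identify a symmetric function~$f$ on~$A^k$ with the polynomial $\frac1{k!}\sum_xf(x)y_{x_1}\cdots y_{x_k}$ in the variables $y_a$, $a\in A$.
Then $\partial f/\partial y_a$ corresponds to $f(a,\cdot)$.

Let $f\in\cU_k$, $g\in\cU_l$, $h\in\cU_{k+l}$.
We may regard them as elements of $\cL(\cP_{k+l}(w))$ supported on the words of Hamming weight $k$, $l$ and $k+l$.
On the words of Hamming weight $k+l$, the convolution $f*g$ is the product of the polynomials~$f$ and~$g$.
On those of Hamming weight~$k$, the function $x\mapsto\sum_uh(x+u)g(u)$ is $l!\,g(\partial)h$.
Thus $\cU=\bigoplus_k\cU_k$ is a graded algebra that is stable under $g(\partial)$ for all $g\in\cU$.
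It contains $\ell=\sum_ay_a$.
Note that $g(\partial)$ is the adjoint of multiplication by~$g$ for the inner product $(f_1,f_2)\mapsto(f_1(\partial)f_2)(0)$.

\emph{Step 2: a partition of the alphabet.}
Write $a\equiv b$ if $\partial f/\partial y_a=\partial f/\partial y_b$ for all $f\in\cU$.
We claim that the indicator function of this relation lies in~$\cU_2$.
Call~$f$ \emph{harmonic} if $\ell(\partial)f=0$, that is, $\sum_af(a,\cdot)=0$.
By adjointness, $\cU_k$ is the sum of $\ell\,\cU_{k-1}$ and its harmonic elements.
So it suffices to test~$\equiv$ on harmonic $f\in\cU_k$, $k\geq1$.

For such~$f$ put $\rho(a,b)=\sum_{u\in A^{k-1}}f(a,u)f(b,u)$.
The polynomial $F=\ell f$ is the function $F(x)=\sum_if(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_{k+1})$.
Since~$f$ is harmonic, all mixed terms but one vanish when we sum its pointwise square over the last $k-1$ entries:
\[
 \sum_{u\in A^{k-1}}F(a,b,u)^2=\rho(a,a)+\rho(b,b)+2\rho(a,b)+(k-1)|A|\sum_{u\in A^{k-2}}f(a,b,u)^2 .
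\]
(The last term is absent for $k=1$.)
The left side, the last term and $\rho(a,a)+\rho(b,b)$ arise from pointwise squares by applying $\ell(\partial)$ and multiplying by~$\ell$.
So they lie in~$\cU_2$, and hence so does~$\rho$.
Therefore $\sum_u(f(a,u)-f(b,u))^2=\rho(a,a)+\rho(b,b)-2\rho(a,b)$ belongs to~$\cU_2$.
The relation~$\equiv$ is the common zero set of these functions, and the claim follows.

\emph{Step 3: the group.}
Let $P_1,\ldots,P_m$ be the classes of~$\equiv$ and $Y_j=\sum_{a\in P_j}y_a$, so that $\cU\subseteq\R[Y_1,\ldots,Y_m]$.
Multiplying the indicator function of~$\equiv$ by~$\ell^{k-2}$, we see that the number of pairs $i<j$ with $x_i\equiv x_j$ is a function in~$\cU_k$.
The set where it is maximal has indicator function $\frac1{k!}\sum_jY_j^k$.
Hence~$\cU$ contains all symmetric polynomials in the~$Y_j$.
By Galois theory its field of fractions is $\R(Y_1,\ldots,Y_m)^\Gamma$ for some $\Gamma\leq S_m$.

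Let~$f$ be a $\Gamma$-invariant polynomial in the~$Y_j$, and choose $0\neq g\in\cU$ with $gf\in\cU$.
The orthogonal projection~$\Pi$ onto~$\cU$ commutes with multiplication by~$g$, because~$\cU$ is stable under this operator and its adjoint.
Thus $g\,\Pi f=gf$ and $f\in\cU$.
So~$\cU$ is the invariant ring of~$\Gamma$.
The words with composition $(s_1,\ldots,s_m)$ have indicator function $\prod_jY_j^{s_j}/s_j!$, and therefore the level sets of~$w$ are the $\Gamma$-orbits of compositions.

\emph{Step 4: convolution.}
Let $\cP=\{0\}\mid P_1\mid\ldots\mid P_m$, and let~$\pi$ be a linear projection of~$\C^G$ onto $\cL(\cP)$.
For $\phi,\psi\in\cL(\cP)$ the tensor $\sum_{\gamma,\gamma'\in\Gamma}(\gamma\phi*\gamma'\psi)^{\otimes n}$ is the convolution of two elements of $\cL(\cP_n(w))$.
Hence it is fixed by $(\gamma_0\pi)^{\otimes n}$ for all $\gamma_0\in\Gamma$ and all~$n$.
By Newton's identities, applied to linear forms, the multiset $\{\gamma\phi*\gamma'\psi\}$ equals its image under~$\gamma_0\pi$.
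In particular $\phi*\psi\in\cL(\cP)$, so~$\cP$ is reflexive.
Moreover, $\gamma_0(\phi*\psi)=\gamma\phi*\gamma'\psi$ for some $\gamma,\gamma'$.
As $\cL(\cP)^2$ is an irreducible variety, a single pair $\gamma,\gamma'$ works for all $\phi,\psi$.
Taking $\psi=\delta_0$ and then $\phi=\delta_0$ gives $\gamma=\gamma'=\gamma_0$.
Thus~$\gamma_0$ is an algebraic automorphism.
\end{proof}

\section{Permutation-Invariant Partitions of Large Length}\label{S-Long}

In this section~$p$ is an odd prime.
A word is \emph{constant} if all its entries are equal, and $d(x)$ is the Hamming distance from~$x$ to the nearest constant word.
The standard basis vectors are denoted by~$e_i$.

\begin{theo}\label{T-Long}
There exists $n_0=n_0(p)$ with the following property.
Let $n\geq n_0$, and let~$\cP$ be a reflexive partition of~$\F_p^n$ each of whose blocks is invariant under~$S_n$. Then one of the following holds.
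\begin{enumerate}
\item Every word~$v$ in the block of $e_1-e_2$ satisfies $d(v)\leq2$.
\item Any two non-constant words with the same values of $\sum x_i$ and $\sum x_i^2$ lie in the same block.
\end{enumerate}
\end{theo}

We argue by contradiction and fix, for infinitely many~$n$, a partition~$\cP$ violating both~(a) and~(b).
All asymptotic notation refers to this sequence, and~$n$ is always taken sufficiently large.
The blocks of~$\wcP$ are $S_n$-invariant as well.
A block is called \emph{large} if it contains a non-constant word.
We will first justify this name, then describe the large blocks on the words with nearly uniform composition, and finally extend the description to all non-constant words.

The first step exploits that a transposition moves a word by a multiple of $e_1-e_2$.
The same observation underlies the classification of symmetric bent functions~\cite{Sa94}.
We write~$\ent$ for the Shannon entropy. Recall that the $S_n$-orbit of a word with empirical distribution~$X$ has size $n^{O(1)}e^{n\ent(X)}$.

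\begin{lemma}\label{L-Large}
Every large block of~$\cP$ or~$\wcP$ has at least $p^ne^{-o(n)}$ elements.
\end{lemma}

\begin{proof}
Let~$\Delta$ be the union of the nonzero scalar multiples of the block of $e_1-e_2$.
Let~$B$ be a union of blocks that contains a non-constant word, and put $N_B(v)=\sum_{c\neq0}|B\cap(B+cv)|$.
By Remark~\ref{R-Basic} this function is constant on~$\Delta$.
If $x\in B$, then $x-(x_1-x_2)(e_1-e_2)\in B$.
At least half of the words in~$B$ are non-constant, and in the orbit of a non-constant word a proportion of at least $2/n$ satisfies $x_1\neq x_2$. Hence
\begin{equation}\label{e-Overlap}
  N_B(v)\geq|B|/n\quad\text{for all }v\in\Delta.
\end{equation}

Choose $v\in\Delta$ with $m=d(v)$ maximal. Then $m\geq3$, since (a) fails. Suppose $m\leq n/8$.
By the support of a word in~$\Delta$ we mean the set of positions where it differs from the nearest constant word.
The involution $x\mapsto cv-x$ preserves $\Delta\cap(\Delta+cv)$, so at least half of this set satisfies $d(x-cv)\leq d(x)$.
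If the supports of~$x$ and~$v$ share~$j$ positions, then $d(x-cv)\geq d(x)+m-2j$; so these words have $j\geq m/2$.
In any orbit contained in~$\Delta$, the proportion of such words is at most $2^m(m/n)^{m/2}$.
Thus $N_\Delta(v)\leq2p|\Delta|(4m/n)^{m/2}$.
This is $o(|\Delta|/n)$ uniformly for $3\leq m\leq n/8$, contradicting~\eqref{e-Overlap}. Hence $d(v)>n/8$.

Let~$B$ be a smallest large block of~$\cP$.
By~\eqref{e-Overlap} there are $c\neq0$ and at least $|B|n^{-O(1)}$ words $x\in B\cap(B+cv)$ for which the pairs $(x_i,cv_i)$ have the same empirical distribution $(X,Y)$.
There are at most $e^{n\ent(X|Y)}$ such words, and~$B$ contains the orbits of~$x$ and $x-cv$. Therefore
\[
  \max\{\ent(X),\ent(X-Y)\}-o(1)\leq\tfrac1n\log|B|\leq\ent(X\mid Y)+o(1).
\]
In any limit distribution, both~$X$ and $X-Y$ are thus independent of~$Y$.
Moreover~$Y$ is not constant, because $d(v)>n/8$.
So the law of~$X$ is invariant under a nonzero translation, and it is uniform since~$p$ is prime.
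This gives $\frac1n\log|B|\to\log p$.

It remains to show that~$\wcP$ also violates~(a), for then the same proof applies to it.
Let~$\Delta'$ be the analogue of~$\Delta$ for~$\wcP$.
As~$\Delta'$ is invariant under scalars,
\begin{equation}\label{e-Hyper}
  \sum_{\chi\in\Delta'}\omega^{\chi\cdot x}=|\Delta'|-\frac p{p-1}\,|\{\chi\in\Delta'\mid\chi\cdot x\neq0\}|.
\end{equation}
So the proportion of $\chi\in\Delta'$ with $\chi\cdot x\neq0$ is the same for $x=e_1-e_2$ and $x=v$.
If~$\wcP$ satisfied~(a), it would be at most $4/n$ for $x=e_1-e_2$.
On the other hand, let $\chi_i\neq\chi_j$.
A random rearrangement of~$v$ has different entries at~$i$ and~$j$ with probability at least $1/8$, and exchanging them changes the dot product with~$\chi$.
Hence the proportion for $x=v$ is at least $1/32$, a contradiction.
\end{proof}

For a block~$B$ the function $\widehat{1_B}$ is constant on the dual blocks and has squared norm at most~$p^n$. Hence
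\begin{equation}\label{e-Flat}
  |\widehat{1_B}(\chi)|^2\leq p^n/|B'|\leq e^{o(n)}\quad\text{if~$\chi$ lies in a large dual block }B'.
\end{equation}

We analyze this condition with the aid of product functions.
For $z:\F_p\to\C$ let $z^{\otimes n}(x)=\prod_iz(x_i)$; its transform is~$\hat z^{\otimes n}$.
Put $\psi_{b,c}(a)=\omega^{ba+ca^2}$.
The functions $\psi_{b,c}^{\otimes n}$ span the functions of $(\sum x_i,\sum x_i^2)$.
With the quadratic character~$\eta$ and a constant~$\gamma$ of modulus~$1$ we have
\begin{equation}\label{e-Gauss}
  \widehat{\psi_{b,0}}=\sqrt p\,\delta_{-b},\qquad
  \widehat{\psi_{b,c}}=\gamma\,\eta(c)\,\omega^{-b^2/(4c)}\,\psi_{-b/(2c),-1/(4c)}\quad(c\neq0).
\end{equation}
Call~$z$ \emph{biunimodular} if $z(0)=1$ and $|z|=|\hat z|=1$ everywhere.
Part~(a) of the next lemma is due to Haagerup~\cite{Ha08}. Both parts are proved in Appendix~\ref{S-App}.

\begin{lemma}\label{L-Bi}
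\begin{enumerate}
\item There are only finitely many biunimodular functions on~$\F_p$.
\item If~$z$ is biunimodular and all $z(a)$ and all $\hat z(\chi)/\hat z(0)$ are roots of unity, then $z=\psi_{b,c}$ for some~$b,c$.
\end{enumerate}
\end{lemma}

The symmetric functions on~$\F_p^n$ form an irreducible representation of the unitary group $\mathrm U(p)$ of dimension $d_n=\binom{n+p-1}{p-1}$.
By Schur's lemma each of them satisfies
\begin{equation}\label{e-Coh}
  f=d_n\int\inner{f,z^{\otimes n}}\,z^{\otimes n}\,dz,\qquad\|f\|^2=d_n\int|\inner{f,z^{\otimes n}}|^2\,dz,
\end{equation}
where $dz$ is the invariant probability measure on the unit sphere of~$\C^p$.
Let a monomial $y_{a_1}\cdots y_{a_r}$ act by $f\mapsto f(a_1,\ldots,a_r,\cdot)$, and extend this linearly to forms~$D$ of degree~$r$.
Then $Dz^{\otimes n}=D(z)z^{\otimes(n-r)}$.
Apply~$D$ to the first formula in~\eqref{e-Coh} and take the inner product with~$Df$. The Cauchy--Schwarz inequality yields
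\begin{equation}\label{e-DF}
  \|Df\|^2\leq\frac{d_n}{d_{n-r}}\;d_n\int|D(z)|^2\,|\inner{f,z^{\otimes n}}|^2\,dz .
\end{equation}
This use of~\eqref{e-Coh} follows the proof of the quantum de Finetti theorem in~\cite{CKMR}.
The way we pass from a small spectrum to periodicity is inspired by Szeg\H o's theorem on power series with finitely many distinct coefficients.

For $x\in\F_p^n$ let $s_a=|\{i\mid x_i=a\}|$, and put $\sigma(x)=(s_a/n-1/p)_{a\in\F_p}$.
Symmetric functions will also be regarded as functions of the composition $s=(s_a)$.

\begin{prop}\label{P-Center}
There is $\delta>0$ such that every large block~$B$ of~$\cP$ or~$\wcP$ agrees, on the words with $\|\sigma(x)\|<\delta$, with a union~$B^\circ$ of level sets of $(\sum x_i,\sum x_i^2)$.
\end{prop}

\begin{proof}
Let~$\Lambda$ be the finite set consisting of the biunimodular functions and the characters~$\psi_{b,0}$.
Let $R(T)$ be the monic polynomial whose roots, all simple, are the values of the members of~$\Lambda$, and let $r=\deg R$.
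Fix $a\neq0$ and put $D=y_0^rR(y_a/y_0)$, $f=1_B$ and $g=Df$.
The values of~$g$ and~$Dg$ lie in a fixed finite set.
We claim that
\begin{equation}\label{e-Small}
  \|g\|^2\leq p^ne^{-\kappa n}
\end{equation}
for some $\kappa>0$ independent of~$n$ and~$B$.
If not, we may pass to a subsequence and choose blocks with $\|g\|^2\geq p^ne^{-o(n)}$.

Each value $\hat g(\chi)$ is a bounded linear combination of the values $\hat f(\chi',\chi)$, $\chi'\in\F_p^r$.
By~\eqref{e-Flat} it is at most $e^{o(n)}$ in modulus for non-constant~$\chi$, and it is $O(p^{n/2})$ for the~$p$ constant words.
Estimating $\inner{g,z^{\otimes(n-r)}}=\inner{\hat g,\hat z^{\otimes(n-r)}}$ termwise on either side, we get for unit vectors~$z$
\[
  |\inner{g,z^{\otimes(n-r)}}|\leq p^{n/2}e^{o(n)}\mu(z)^{n-r},\qquad
  \mu(z)=\min\Big\{\frac{\|z\|_1}{\sqrt p},\ \max\Big\{\frac{\|\hat z\|_1}{\sqrt p},\|\hat z\|_\infty\Big\}\Big\}.
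\]
The function~$\mu$ is continuous and at most~$1$.
It equals~$1$ only at multiples of members of~$\Lambda$, and there~$D$ vanishes.
So for every $\varepsilon>0$ the region $|D(z)|\geq\varepsilon$ contributes only $o(\|g\|^2)$ to~\eqref{e-DF}, applied to~$g$.
By~\eqref{e-Coh} the rest contributes at most $(1+o(1))\varepsilon^2\|g\|^2$.
Hence $\|Dg\|=o(\|g\|)$.

On the other hand, let~$s$ be a composition of $n-r$ with $g(s)\neq0$ and all parts at least $n/(2p)$.
Such compositions carry all but $o(\|g\|^2)$ of~$\|g\|^2$.
Consider the $0$--$1$ sequence $u_j=f(s+je_a+(r-j)e_0)$, and let~$T$ act as the shift. Then
\[
   g(s)=(R(T)u)_0,\qquad Dg\big(s+je_a-(j+r)e_0\big)=(R(T)^2u)_j .
\]
Suppose the latter vanishes for $0\leq j\leq4^r$.
Two of the corresponding windows $(u_j,\ldots,u_{j+2r-1})$ coincide, and the recurrence is reversible because $R(0)\neq0$.
So the solution of the recurrence $R(T)^2$ with initial values $u_0,\ldots,u_{2r-1}$ is periodic.
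A periodic sequence has a squarefree minimal polynomial, so this solution is annihilated by $R(T)$. This contradicts $g(s)\neq0$.
Thus~$Dg$ is nonzero at a composition within bounded distance of~$s$, and the sizes of the two orbits have bounded ratio.
Summing over~$s$ gives $\|g\|=O(\|Dg\|)$. This contradiction proves~\eqref{e-Small}.

Orbits with sufficiently small $\|\sigma\|$ have more than $p^ne^{-\kappa n/2}$ elements, so~$g$ vanishes on them.
Use $(s_a)_{a\neq0}$ as coordinates for compositions.
We have shown that, for some $\delta>0$, the function~$f$ satisfies the recurrence $R(T)$ in each coordinate direction throughout the box $|s_a-n/p|\leq\delta n$.
Being $0$--$1$-valued, it has period $M=(2^r)!$ in each direction on this box.
Let $1_{B^\circ}$ be its periodic extension. Fourier expansion on $(\Z/M\Z)^{p-1}$ gives
\[
   1_{B^\circ}=\sum_{z\in\Omega}c_zz^{\otimes n},\qquad\Omega=\{z\mid z(0)=1,\ z(a)^M=1\text{ for all }a\},
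\]
with coefficients in a fixed finite set.

The words outside the box have exponentially small density.
Also, $\inner{z^{\otimes n},z'^{\otimes n}}=o(p^n)$ for non-proportional $z,z'$ of norm~$\sqrt p$.
In particular, each residue class of compositions modulo~$M$ has density $M^{1-p}+o(1)$.
By Lemma~\ref{L-Large} every large block meets the box, so its density is bounded below.
All this holds for both partitions, and the bound in~\eqref{e-Flat} improves to $O(1)$.
Hence, up to an error of norm $o(p^{n/2})$, the function~$\hat f$ is a bounded linear combination of the $z'^{\otimes n}$ with $z'\in\Omega$ or $z'=\sqrt p\,\delta_b$.
If $c_z\neq0$, then $\inner{\hat f,\hat z^{\otimes n}}=\inner{f,z^{\otimes n}}=(c_z+o(1))p^n$, so~$\hat z$ is proportional to one of these~$z'$.
By Lemma~\ref{L-Bi}(b) and~\eqref{e-Gauss}, $z$ is one of the~$\psi_{b,c}$, as desired.
\end{proof}

The words not covered by Proposition~\ref{P-Center} still account for most compositions.
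To deal with them we show that the exceptional words of either partition would have to be closer to the uniform composition than those of the other one.

\begin{proof}[Proof of Theorem~\ref{T-Long}]
For each of the two partitions the sets~$B^\circ$ partition~$\F_p^n$, so there are at most~$p^2$ large blocks.
For a large block~$B$ let~$g_B$ be equal to $1_B-1_{B^\circ}$ on non-constant words and to~$0$ on constant words.
Let~$E$ be the union of the supports of the~$g_B$ for~$\cP$, and let~$E'$ be the same for~$\wcP$.
Then $\|\sigma\|\geq\delta$ on $E\cup E'$, and $E\neq\emptyset$ because (b) fails. Put $N=|E|+|E'|$.
Summing over the large blocks of~$\cP$ we have
\begin{equation}\label{e-Pos}
   \sum_Bg_B1_{B^\circ}=-1_E .
\end{equation}

\emph{Step 1: the transform of~$g_B$.}
Let~$Z$ consist of all~$\psi_{b,c}$ and all $\sqrt p\,\delta_a$, and let~$\cM$ be the span of the $z^{\otimes n}$, $z\in Z$.
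These vectors have Gram matrix $p^n(I+o(1))$, and the Fourier transform permutes them up to factors of modulus~$1$.
We have $g_B\equiv1_B$ modulo~$\cM$.
Since $\widehat{1_B}$ is constant and bounded on the large dual blocks, there is a bounded function~$g'_B$, supported on~$E'$, with $\widehat{g_B}-g'_B\in\cM$.
Both~$g_B$ and~$g'_B$ vanish on the constant words, so their inner products with each $z^{\otimes n}$, $z\in Z$, are $O(N)$. Consequently
\begin{equation}\label{e-Err}
   \|\widehat{g_B}-g'_B\|=O(Np^{-n/2}).
\end{equation}

\emph{Step 2: we show that $N\leq p^{n/2}e^{o(n)}$.}
Let $\varepsilon>0$ be small, and put
\[
   S=\sum_{x\in E}e^{\varepsilon n\|\sigma(x)\|}+\sum_{\chi\in E'}e^{\varepsilon n\|\sigma(\chi)\|}.
\]
Let $u:\F_p\to\R$ have sum~$0$ and norm~$1$. Then $(1+\varepsilon u)^{\otimes n}(x)=\exp\big(\varepsilon n\inner{\sigma(x),u}+O(\varepsilon^2n)\big)$.
Expanding $1_{B^\circ}$ in~\eqref{e-Pos}, we see that the sum of this function over~$E$ is a bounded linear combination of the numbers $\inner{g_B,y^{\otimes n}}$, where $y=\psi_{b,c}\,(1+\varepsilon u)$.
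As $\|y\|^2=p+\varepsilon^2$, the estimate~\eqref{e-Err} gives
\[
   |\inner{g_B,y^{\otimes n}}|\leq O(1)\sum_{\chi\in E'}|\hat y^{\otimes n}(\chi)|+O(N)\,e^{\varepsilon^2n}.
\]
If $c=0$, the last sum is at most $\|\hat y\|_1^n\leq p^{n/2}e^{\varepsilon n}$.
Let $c\neq0$, and write $u(a)=\sum_{k\neq0}u_k\omega^{ka}$. By~\eqref{e-Gauss},
\[
   \hat y=\widehat{\psi_{b,c}}\,(1+\varepsilon\tilde u),\qquad
   \tilde u(\chi)=\sum_{k\neq0}u_k\,\omega^{-k^2/(4c)}\,\omega^{-k(\chi+b)/(2c)} .
\]
Since $u_{-k}=\overline{u_k}$, the real part of~$\tilde u$ is obtained by replacing each factor $\omega^{-k^2/(4c)}$ by its real part.
Hence $\mathrm{Re}\,\tilde u$ has sum~$0$ and norm at most $\lambda:=\cos(\pi/p)<1$. It follows that
\[
   |\hat y^{\otimes n}(\chi)|\leq\exp\big(\lambda\varepsilon n\|\sigma(\chi)\|+O(\varepsilon^2n)\big).
\]
Now take $u=\sigma/\|\sigma\|$ for each of the polynomially many compositions in~$E$, and repeat the argument with the two partitions interchanged.
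Using $\|\sigma\|\geq\delta$ on $E\cup E'$ we arrive at
\[
   S\leq n^{O(1)}e^{O(\varepsilon^2n)}\big(e^{-(1-\lambda)\varepsilon\delta n}S+p^{n/2}e^{\varepsilon n}\big),
\]
where the implied constants do not depend on~$\varepsilon$.
For every sufficiently small~$\varepsilon$ and all large~$n$ this gives $N\leq S\leq p^{n/2}e^{2\varepsilon n}$.

\emph{Step 3: an uncertainty principle.}
Every unit vector $z\in\C^p$ satisfies $\ent(|z|^2)+\ent(|\hat z|^2)\geq\log p$, and equality holds only if~$z$ is, up to a scalar, a translation and a modulation, the indicator function of a subgroup~\cite{PDO}.
In that case the two entropies are~$0$ and $\log p$.
By compactness there is $\tau>0$ such that one of the two entropies always exceeds $\frac12\log p+\tau$.
By Step~2 all empirical distributions of words in $E\cup E'$ have entropy at most $\frac12\log p+o(1)$.
They therefore keep a fixed distance from~$|z|^2$ or from~$|\hat z|^2$.
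By Hoeffding's inequality, one of $\|1_Ez^{\otimes n}\|$ and $\|1_{E'}\hat z^{\otimes n}\|$ is exponentially small, uniformly in~$z$.

By symmetry we may assume $|E|\geq|E'|$. Choose~$B$ with $\|g_B\|^2\geq|E|/p^2>0$.
By Step~2 the error in~\eqref{e-Err} is exponentially small compared with~$\|g_B\|$.
Hence $\inner{g_B,z^{\otimes n}}=\inner{\widehat{g_B},\hat z^{\otimes n}}$ is exponentially small compared with $\|g_B\|$, uniformly in the unit vector~$z$.
As~$d_n$ grows polynomially, this contradicts~\eqref{e-Coh}.
\end{proof}

\section{The Classification over Prime Fields}\label{S-Class}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
Sufficiency was shown in Example~\ref{E-Three}. Let~$w$ and~$w'$ be as in Definition~\ref{D-Weight}, and suppose first that~$p$ is odd.

\emph{Case 1: for one of the two weights, all words with the same weight as $(1,-1)$ have Hamming weight at most~$2$.}
Let~$\Delta$ be the set of nonzero multiples of these words in~$\F_p^n$, and let $\kappa>0$ be the number of its elements with support $\{1,2\}$.
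For a fixed word~$x$ of Hamming weight~$k$, padded with zeros, the number of $v\in\Delta$ with $x\cdot v\neq0$ is $\kappa kn+O(1)$.
By the formula in~\eqref{e-Hyper}, the other weight thus determines~$k$.
The Hamming partition is self-dual, so both weights determine the Hamming weight.
By Theorem~\ref{T-Ham}, $w$ is equivalent to some $w_{\cP,\Gamma}$.

Since $\F_p^*$ permutes the nonzero blocks of~$\cP$, they are the cosets of a subgroup~$H$.
If $H=\F_p^*$, then~$\Gamma$ is trivial.
Otherwise, note that $f\mapsto(\sum_af(a),\sum_af(a)\omega^a)$ identifies the convolution algebra of rational functions in $\cL(\cP)$ with $\Q\times\Q(\omega)^H$.
Its automorphisms are the Galois automorphisms of the second factor, and these are induced by scalars.
So $\Gamma=K/H$ for some~$K$, and~$w$ is equivalent to a monomial weight.

\emph{Case 2: otherwise.}
Now Theorem~\ref{T-Long}(b) applies to both weights for all large~$n$.
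Every nonzero word becomes non-constant when a zero is appended, so its weight depends only on $t=\sum x_i$ and $s=\sum x_i^2$.
Hence there is a partition of~$\F_p^2$, with function space~$\cR$, such that $\cL(\cP_n(w))$ is spanned by~$\delta_0$ and the functions $F(t,s)$, $F\in\cR$.
Define~$\cR'$ likewise, and let $\cR_0,\cR'_0$ be the subspaces of functions with mean zero.

For large~$n$ the vectors $z^{\otimes n}$, $z\in Z$, from the last proof are linearly independent.
So~\eqref{e-Gauss} shows that
\begin{equation}\label{e-NoLin}
  \text{no element of~$\cR$ or~$\cR'$ involves a frequency $\omega^{bt}$ with $b\neq0$,}
\end{equation}
and that the Fourier transform in length~$n$ maps~$\cR_0$ onto~$\cR_0'$.
Comparing the lengths~$n$ and $n+1$, we see that~$\cR_0$ is invariant under the operator
\[
   \omega^{bt+cs}\longmapsto\eta(c)\,\omega^{-b^2/(4c)}\,\omega^{bt+cs}\qquad(c\neq0).
\]
It is also invariant under $t\mapsto-t$.
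Thus it is spanned by functions $F=\sum\alpha_{b,c}\omega^{bt+cs}$ that are even or odd in~$t$ and involve a single value of $b^2/c$.
If this value is nonzero, then $\omega^{2bt}$ has the coefficient $\pm|\alpha_{b,c}|^2$ in $|F|^2\in\cR$, and $F=0$ by~\eqref{e-NoLin}.
Hence~$\cR$ consists of functions of~$s$ alone, and it is invariant under convolution with~$\eta$.

By Remark~\ref{R-Basic}(c), $\cR$ is also invariant under multiplication of~$s$ by nonzero squares.
Work over the field~$L$ of $(p-1)$-th roots of unity.
Under the squares, the functions of mean zero on~$\F_p$ split into two-dimensional eigenspaces.
One is spanned by~$\eta$ and $p\delta_0-1$, and the others by pairs $\xi,\xi\eta$ of nontrivial multiplicative characters.
Convolution with~$\eta$ preserves each eigenspace, and its square is $\eta(-1)p$.
It has no eigenvalue in~$L$, because~$p$ is unramified in~$L$.
Thus~$\cR_0$ is a sum of full eigenspaces.

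If $\cR_0=0$, then~$w$ is equivalent to the trivial weight.
Otherwise~$\cR$ contains a nontrivial character~$\xi$, hence $|\xi|^2=1-\delta_0$, and hence~$\eta$.
So~$\cR$ is spanned by~$\delta_0$ and a group of multiplicative characters containing~$\eta$.
Its blocks are $\{0\}$ and the cosets of a group of squares, and~$w$ is equivalent to a quadratic weight.

Finally, let $p=2$, where symmetric weights are functions of the Hamming weight.
This case is within the scope of~\cite{Mu94}, but a direct argument is short.
If~$w'$ separates all Hamming weights, so does~$w$.
Otherwise let~$w'$ agree on the Hamming weights~$j$ and $j+d$, $d>0$.
Let $\beta(k)$ be the indicator sequence of the Hamming weights in a nonzero level set of~$w$.
By duality, the functional $T^k\mapsto\beta(k)$ vanishes on $R(T)(1+T)^i$ for all $i\geq0$, where
\[
   R(T)=(1-T)^j\big((1+T)^d-(1-T)^d\big).
\]
So~$\beta$ satisfies the recurrence $R(T)$ and is eventually periodic.
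The roots of~$R$ other than~$1$ are purely imaginary, and~$0$ is a simple root.
Hence the minimal polynomial of~$\beta$ divides $T(T-1)(T^2+1)$, that is, $\beta(k)+\beta(k+2)$ is constant for $k\geq1$.
Unless~$w$ is trivial, it thus has exactly two nonzero level sets, and these separate the Hamming weights~$1$ and~$3$.
In length~$3$ the partition $0\mid1\mid2,3$ is not reflexive.
The partition $0\mid1,2\mid3$ has the dual $0\mid2\mid1,3$, but in length~$2$ these restrict to partitions of different sizes. So~$w$ is trivial.
\end{proof}

For weights that are invariant under scalars, no transformation formula has to be assumed.
The following argument is known; see~\cite{XKH}.

\begin{rem}
Let $w,w'$ be symmetric weights on~$\F_p$ that single out the zero word and are unchanged when a word is multiplied by a nonzero scalar.
Suppose that two linear codes of the same length have equal $w$-distributions if and only if their duals have equal $w'$-distributions.
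Applying this to codes of dimension one and of codimension one, and using~\eqref{e-Hyper}, we see that $\cP_n(w)$ and $\cP_n(w')$ are mutually dual.
Hence~$w$ is equivalent to one of the weights in Example~\ref{E-Three} with $K=\F_p^*$.
\end{rem}

The next statement should be compared with \cite{AW20,BCW}. It shows that giving up additivity does not help with the Lee weight.

\begin{cor}
Let~$p$ be odd. Up to equivalence, exactly three symmetric weights on~$\F_p$ admit MacWilliams identities and determine the Lee weight: the symmetrized Lee weight, the complete weight, and the complete weight up to a global sign.
\end{cor}

\begin{proof}
Such a weight takes infinitely many values, so it is monomial. Words of length one show that $K\subseteq\{\pm1\}$. Conversely, the three resulting weights determine the Lee weight.
\end{proof}

Theorem~\ref{T-Long} also applies to the alphabet size that lies between those of~\cite{Mu94} and~\cite{Mu92}.
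We are not aware of an earlier treatment of this case.

\begin{cor}
For sufficiently large~$n$, the reflexive partitions of~$\F_3^n$ that are coarser than the Hamming partition are the Hamming partition itself, the trivial partition, the partition of the nonzero words by their Hamming weight modulo~$3$ and, for even~$n$ only, the three partitions obtained from the latter by merging two residue classes.
\end{cor}

\begin{proof}
In case~(a) of Theorem~\ref{T-Long}, the block of $e_1-e_2$ consists of the words of weight~$2$, possibly together with those of weight~$1$.
Its character sum at a word of weight~$k$ is a quadratic polynomial in~$k$, symmetric about $(4n-1)/6$ or $(4n+1)/6$.
The value at $k=1$ is not taken at any other $k\leq n$, so the words of weight~$1$ form a dual block.
Its character sum $2n-3k$ separates all weights.

In case~(b), note that every positive weight is attained by a non-constant word with $\sum x_i=1$, and that $\sum x_i^2$ is the weight modulo~$3$.
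So the block of a nonzero word depends only on this residue.
Let~$F$ be a function of mean zero on~$\F_3$.
For even~$n$, \eqref{e-Gauss} shows that the transform of $F(\sum x_i^2)$ is a multiple of $F(-\sum\chi_i^2)$, and every merging is reflexive.
For odd~$n$ a two-valued~$F$ has a three-valued transform, so merging exactly two classes destroys reflexivity.
\end{proof}

We close with the limits of these results.
Our proof gives no explicit value for $n_0(p)$, and we have not listed the partitions of a single length that fall under Theorem~\ref{T-Long}(a).
Over alphabets of composite order there are further weights that admit MacWilliams identities without determining the Hamming weight, for instance the rank of a word over~$\F_p^m$. Their classification remains open.

\appendix
\section{Proof of Lemma~\ref{L-Bi}}\label{S-App}

(a) We recall the argument of~\cite{Ha08}.
Consider the affine variety of all $(z,z')\in\C^p\times\C^p$ with $z(0)=1$, $z(a)z'(a)=1$ and $\hat z(\chi)\widehat{z'}(-\chi)=1$ for all $a,\chi$.
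It contains $(z,\bar z)$ for every biunimodular~$z$.
If it were unbounded, a limit of the pairs $(z/\|z\|,z'/\|z'\|)$ would give nonzero $u,u'$ with $u(a)u'(a)=0$ and $\hat u(\chi)\widehat{u'}(-\chi)=0$ everywhere.
The supports of $u,\hat u,u',\widehat{u'}$ would have total size at most~$2p$.
But the supports of a nonzero function on~$\F_p$ and of its transform have total size at least $p+1$, see~\cite{Tao05}.
So the variety is bounded and hence finite.

(b) We first show that the values of~$z$ have $p$-power order.
A reduction to polynomials in characteristic~$p$ is used for a related problem in~\cite{Bi99}.
Fix a valuation~$\nu$ on the algebraic numbers with $\nu(p)=1$.
Put
\[
   \Phi(X)=\sum_{a=0}^{p-1}z(a)X^a=\sum_{k=0}^{p-1}c_k(X-1)^k,\qquad c_k=\sum_a\binom ak z(a).
\]
By assumption, the~$p$ numbers $\Phi(\omega^\chi)$ have the same valuation~$\theta$.
The numbers $(\omega^\chi-1)/(\omega-1)$ are integral and pairwise distinct in the residue field.
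Lagrange interpolation of $\Phi(1+(\omega-1)T)$ at these points gives $\nu(c_k)+k/(p-1)\geq\theta$.
So~$c_k$ reduces to zero for $k<\theta(p-1)$.

The reduction of~$z$ is a nowhere vanishing function $\F_p\to\overline{\F}_p$, given by a polynomial~$\tilde z$ of some degree $j\leq p-1$.
We have just seen that $\sum_aa^k\tilde z(a)=0$ for $0\leq k<\theta(p-1)$, whereas this sum is nonzero for $k=p-1-j$.
Hence $j\leq(1-\theta)(p-1)$.
The character sums of $1/z=\bar z$ are the numbers $p/\Phi(\omega^\chi)$, of valuation $1-\theta$.
So the reduction of $1/z$ has degree at most $\theta(p-1)$.
The product of the two polynomials has degree less than~$p$ and equals~$1$ on~$\F_p$.
Therefore both are constant, and $\tilde z=1$.
Thus all $z(a)$ have $p$-power order.

Since $|\hat z|$ is constant, $\sum_az(a+h)/z(a)=0$ for all $h\neq0$.
A vanishing sum of~$p$ roots of unity of $p$-power order runs through a coset $\{\zeta,\zeta\omega,\ldots,\zeta\omega^{p-1}\}$.
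Here the product of the terms is~$1$, and as~$p$ is odd this gives $\zeta^p=1$.
Hence $z=\omega^f$ for a function $f:\F_p\to\F_p$ with $f(0)=0$ such that $a\mapsto f(a+h)-f(a)$ is bijective for every $h\neq0$.
Such a function is called planar, and every planar function on a field of odd prime order is a quadratic polynomial \cite{Gl90,Hi89,RS89}.\hfill$\Box$

\end{document}
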